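\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\def\nt{|\hspace{-0.7pt}|\hspace{-0.7pt}|}
\def\p{\partial}

\begin{document}

\title{\bf A short proof of well-posedness for the free boundary problem in compressible elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Trakhinin's local existence and uniqueness theorems for a compressible inviscid elastic fluid with a free boundary. Two small artificial columns are added to the deformation gradient, and the coefficients of the equations are evaluated with a small time delay. The resulting problem is solved by finitely many linear steps, and one $L^2$ estimate controls both the approximations and the difference of two solutions. No Nash-Moser iteration, tangential smoothing, elliptic theory or fixed point theorem is needed. The proof only requires that, at each point of the initial boundary, either the Rayleigh-Taylor sign condition holds or the deformation gradient has rank two.
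\end{abstract}

\section{Introduction}

An isentropic inviscid neo-Hookean fluid with pressure $p$, density $\rho=\rho(p)$, velocity $v$ and deformation gradient $F=(F_1,F_2,F_3)$ obeys the system
\begin{equation}\label{E}
\frac{\rho'(p)}{\rho}\frac{{\rm d}p}{{\rm d}t}+{\rm div}\,v=0,\qquad
\frac{{\rm d}v}{{\rm d}t}+\frac{\nabla p}{\rho}=\sum_{j=1}^3(F_j\cdot\nabla)F_j,\qquad
\frac{{\rm d}F_j}{{\rm d}t}=(F_j\cdot\nabla)v,
\end{equation}
where ${\rm d}/{\rm d}t=\p_t+v\cdot\nabla$. Under the constraints ${\rm div}\,(\rho F_j)=0$ these are the usual conservation laws of elastodynamics. The system is symmetrizable hyperbolic when
\begin{equation}\label{hyp}
\rho>0,\qquad \rho'(p)>0 .
\end{equation}
The fluid fills the domain $\{x_1>\varphi(t,x')\}$, $x'=(x_2,x_3)\in\mathbb T^2$, and on its boundary
\begin{equation}\label{BC}
\p_t\varphi=v\cdot n,\qquad p=0,\qquad F_j\cdot n=0,\qquad n=(1,-\p_2\varphi,-\p_3\varphi).
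\end{equation}
The conditions on $F_j$ only restrict the initial data.

For $F=0$ this is the problem of a compressible liquid, solved under the Rayleigh-Taylor sign condition by Lindblad \cite{Lind} and, in Eulerian coordinates, by Trakhinin \cite{T09}. Recently Luo and R.~Zhang \cite{LZ} treated it at low regularity by a regularized time discretization. The elastic problem was solved by Trakhinin \cite{T} in two cases: the sign condition holds on the whole initial boundary, or two fixed columns of $F$ are non-collinear on the whole initial boundary. His proof develops a linear theory and tame estimates for each case and ends with a Nash-Moser iteration.

J.~Zhang \cite{Z} gave a second proof for the first case. It combines the tangential smoothing of Coutand and Shkoller \cite{CS} with elliptic estimates and a wave equation for the pressure. It also gives estimates with no loss of regularity and the incompressible limit, which we do not pursue. It was asked in \cite{T} whether one may assume the sign condition only where non-collinearity fails. For incompressible fluids such mixed conditions were treated by Gu and Wang \cite{GW} and by Li, Wang and Zhang \cite{LWZ}. We know of no earlier answer for compressible fluids.

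Our proof covers both theorems of \cite{T} and the mixed condition at once. In Lagrangian coordinates the elastic force is $\sum_jX_j^2\eta$, where $\eta$ is the flow map and the $X_j$ are fixed vector fields tangent to the boundary. Freezing the coefficients costs one tangential derivative of $\eta$, and this is what obstructs an ordinary iteration. We recover that derivative by adding the fields $X_4=\kappa\p_2$ and $X_5=\kappa\p_3$. They enter the equations exactly as the physical fields do, so the a priori estimate acquires no new terms and is uniform in $\kappa$. For $\kappa>0$ we evaluate the coefficients at time $t-\varepsilon$. This makes the problem linear on successive intervals of length $\varepsilon$, and the error is negligible when $\varepsilon$ is small in terms of $\kappa$.

Several ingredients are borrowed. The Lagrangian form of the equations is that of \cite{GW,Z}, and the good unknown is Alinhac's \cite{Al}. Normal derivatives are recovered from curls and divergences as in \cite{T}. Delaying the argument is Tonelli's device \cite{Ton} for Volterra equations. The closest precedent for our regularization is \cite{LWZ}, where a nonlocal change of the pressure boundary condition adds a small Laplacian to the equation of the interface and reduces the incompressible problem to the non-collinear theory. Apart from standard facts on Sobolev spaces, the only result we quote is the solvability of linear symmetric hyperbolic problems with $C^\infty$ coefficients in a fixed domain (Theorem \ref{tlin}).

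The plan is as follows. Sections \ref{s2} and \ref{s3} set up the problem and its linearization, and Section \ref{s4} states the results. The $L^2$ estimate is proved in Section \ref{s5} and its higher-order version in Section \ref{s6}. Section \ref{s7} prepares the data, and Section \ref{s8} proves existence and uniqueness. For completeness, Section \ref{s9} reproves the ill-posedness criterion of \cite{T} for frozen coefficients. Section \ref{s10} lists two remaining questions.

\section{Reduced problem in a fixed domain}\label{s2}

Let $\Omega=\mathbb R_+\times\mathbb T^2$ and $\Omega_T=[0,T]\times\Omega$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and $\p_0$ for $\p_t$. A function on $\Omega$ or $\Omega_T$ is called \emph{smooth} if it is $C^\infty$ up to the boundary and vanishes far from $\p\Omega$.

\subsection{Straightening the boundary}

As in \cite{T}, put $\Theta(t,x)=(x_1+\chi(x_1)\varphi(t,x'),x')$, where $\chi\in C_0^\infty(\mathbb R)$ equals $1$ on $[0,1]$. The initial boundary is normalized there so that $\p_1\Theta_1>0$ at $t=0$, and we assume the same. The \emph{reduced problem} is \eqref{E} together with the first two conditions in \eqref{BC}, written for $U=(p,v,F)\circ\Theta$ and $\varphi$ in $\Omega_T$, with initial data $U_0=(p_0,v_0,F_0)$ and $\varphi_0$. Solutions are understood to satisfy \eqref{hyp} and $\p_1\Theta_1>0$.

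The interior equations and the condition $\p_t\varphi=v\cdot n$ determine recursively the values $U^{(j)}$, $\varphi^{(j)}$ of $\p_t^jU$, $\p_t^j\varphi$ at $t=0$. The data are \emph{compatible up to order $\mu$} if $p^{(j)}=0$ on $\p\Omega$ for $0\le j\le\mu$.

\subsection{Lagrangian coordinates}

Let $\eta(t,y)=y+\xi(t,y)$ be the flow of $v$ starting from $\eta_0=\Theta(0,\cdot)$. Put
\[
G=(\nabla\eta_0)^{-1}F_0,\qquad X_j=\sum_{l=1}^3G_{lj}\p_l,\qquad
D_i=\sum_{l=1}^3\big((\nabla\eta)^{-1}\big)_{li}\,\p_l .
\]
Thus $D=(D_1,D_2,D_3)$ is the Eulerian gradient. The initial constraints $F_j\cdot n=0$ say that
\begin{equation}\label{tan}
G_{1j}=0\quad\mbox{on }\p\Omega .
\end{equation}
We denote by $G_j$ the columns of $G$ and by $G'$ the matrix formed by its last two rows. On $\p\Omega$ we have ${\rm rank}\,G'={\rm rank}\,F_0$. The chain rule gives
\begin{equation}\label{comm}
[D_i,D_l]=0,\qquad [Z,D_i]=-(D_iZ\eta)\cdot D\quad\mbox{for }Z=\p_0,\dots,\p_3,X_j .
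\end{equation}

We use the enthalpy $h=\int_0^p{\rm d}q/\rho(q)$ as an unknown and set $e(h)=\rho'(p)$. For pairs $u=(\xi,h)$ and $\hat u=(\hat\xi,\hat h)$ define
\[
\mathbb P(\hat u)u=\Big(\p_t^2\xi-\sum_jX_j^2\xi+\hat Dh,\ \ \hat e\,\p_th+\hat D\cdot\p_t\xi\Big),
\]
where $\hat e=e(\hat h)$ and $\hat D$ is built from $\hat\eta=y+\hat\xi$. The Lagrangian problem is
\begin{equation}\label{L}
\mathbb P(u)u=\mathcal F:=\Big(\sum_{j=1}^3X_jG_j,\,0\Big)\ \mbox{ in }\Omega_T,\qquad h=0\ \mbox{ on }\p\Omega,
\end{equation}
\begin{equation}\label{ID}
(\xi,\p_t\xi,h)|_{t=0}=(\eta_0-y,\,v_0,\,h(p_0)).
\end{equation}

\begin{lemma}\label{leq}
{\rm (a)} A solution $(U,\varphi)$ of class $H^6$ of the reduced problem gives a solution of \eqref{L}, \eqref{ID} with $\xi,\p_t\xi,X_j\xi,h\in H^1(\Omega_T)\cap W^{2,\infty}(\Omega_T)$, and is determined by it.

{\rm (b)} Let $\ell\ge6$, let $G,\xi,\p_t\xi,X_j\xi,h\in H^{\ell+1}(\Omega_T)$, and let \eqref{ID} hold. After $T$ is decreased, $\eta(t,\cdot)$ maps $\Omega$ diffeomorphically onto a domain $\{x_1>\varphi(t,x')\}$ with $\varphi\in H^\ell$, and
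\[
U:=(p(h),\p_t\eta,X_1\eta,X_2\eta,X_3\eta)\circ\eta^{-1}\circ\Theta\in H^\ell(\Omega_T).
\]
The pair $(U,\varphi)$ takes the initial data and satisfies $\p_t\varphi=v\cdot n$, $F_j\cdot n=0$ and the equations for $F_j$. The residuals of the other two equations in \eqref{E} are the components of $\mathbb P(u)u-\mathcal F$, written in the new coordinates.
\end{lemma}

\begin{proof}
(a) The solution has bounded derivatives up to order three, and $\p_t+v\cdot\nabla$ is tangent to the free surface. So the flow exists on $[0,T]$ and preserves the surface. Both $F_j\circ\eta$ and $X_j\eta$ solve $\p_tY=((\nabla v)\circ\eta)Y$ with the same initial value, hence they coincide. It follows that $F_j\cdot\nabla$ becomes $X_j$, and \eqref{E} becomes \eqref{L}. The regularity follows by differentiating the equation of the flow.

(b) The map $\eta_0$ is bi-Lipschitz, and $\eta(t)-\eta_0=O(t)$ in $W^{1,\infty}$. For small $t$, therefore, $\eta(t)$ is a bi-Lipschitz embedding and $y'\mapsto(\eta_2,\eta_3)(t,0,y')$ is a diffeomorphism of $\mathbb T^2$. So $\eta(t,\p\Omega)$ is a graph. The set $\eta(t,\Omega)$ is connected, is open and closed in the complement of this graph, and contains points with large $x_1$. Hence it is the region above the graph.

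The trace of $\xi$ on $[0,T]\times\p\Omega$ is in $H^\ell$. Composition and inversion of diffeomorphisms preserve $H^\ell$ in dimensions at most four, since $\ell>3$. This gives the regularity of $\varphi$ and $U$. The other claims follow from \eqref{tan} and the identity $X_j=(X_j\eta)\cdot D$.
\end{proof}

\begin{remark}\label{rdiv}
Let $J=\det\nabla\eta$. The second equation in \eqref{L} says that $\p_t(\rho J)=0$. By Piola's identity, $J\,D\cdot(\rho F_j)={\rm div}_y(\rho JG_j)$, which is independent of $t$. So the divergence constraints persist if they hold initially. We do not use them.
\end{remark}

\section{Linearized problem}\label{s3}

\subsection{The basic state and the linearized operator}

Here and in Section \ref{s5}, $G=G(y)$ is any matrix with three rows and at most five columns that satisfies \eqref{tan}. A \emph{basic state} consists of a pair $\hat u$ and a scalar function $b$ vanishing on $\p\Omega$. We put $\hat v=\p_t\hat\xi$ and assume, for some $K,\lambda>0$, that
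\begin{equation}\label{K}
\|(\nabla\hat\xi,\nabla\hat v,\hat h,\nabla b,G)\|_{W^{1,\infty}(\Omega_T)}\le K,
\end{equation}
\begin{equation}\label{ND}
\det\nabla\hat\eta\ge\lambda,\qquad \hat h\in I_0 .
\end{equation}
Here $I_0$ is a fixed compact interval on which $e\ge\lambda$. The state is called \emph{stable} if there is a smooth $\theta(y)$ with $0\le\theta\le1$ such that
\begin{equation}\label{St}
\p_1b\ge\lambda\ \mbox{ on }[0,T]\times(\p\Omega\cap\{\theta<1\}),\qquad
G'G'^{\top}\ge\lambda I\ \mbox{ on }{\rm supp}\,\theta .
\end{equation}
For a vector function $w$ and a scalar function $r$, let $\mathbb L(w,r)$ have the components
\begin{equation}\label{lin}
\begin{aligned}
&\p_t^2w_i-\sum_jX_j^2w_i+\hat D_ir-\hat D_iw\cdot\hat Db\qquad(i=1,2,3),\\
&\hat e\,\p_tr+\hat D\cdot\p_tw-\sum_i\hat D_iw\cdot\hat D\hat v_i .
\end{aligned}
\end{equation}
For $b=\hat h$ this is the linearization of $\mathbb P(u)u$ at $\hat u$, up to a multiple of $r$. We will also use it with $b=0$.

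\subsection{Frozen coefficients}

The constant coefficient model considered in \cite{T} is
\begin{equation}\label{fr}
\begin{gathered}
\frac{\p_tp}{\rho c^2}+{\rm div}\,v=0,\quad \rho\,\p_tv+\nabla p=\rho\sum_{j=1}^3\mathcal L_jF_j,\quad \p_tF_j=\mathcal L_jv\quad\mbox{for }x_1>0,\\
\p_t\varphi=v_1+a_0\varphi,\quad p=a\varphi\quad\mbox{for }x_1=0 .
\end{gathered}
\end{equation}
Here $x'\in\mathbb R^2$, $\rho,c>0$, $a_0\in\mathbb R$, and $-a$ is the frozen value of $\p_1p$. The operators are $\mathcal L_j=B_j\cdot(\p_2,\p_3)$, where $B_j\in\mathbb R^2$ are the tangential parts of the frozen columns. As in \cite{T}, ill-posedness is understood in terms of Hadamard examples. That is, \eqref{fr} is \emph{ill-posed} if it has nonzero solutions proportional to $e^{\tau t-\mu x_1+i\omega\cdot x'}$, with $\omega\in\mathbb R^2$, $\Re\mu>0$ and arbitrarily large $\Re\tau$.

\section{Main results}\label{s4}

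\begin{theorem}\label{t1}
Let $m\ge6$ be an integer. Let $(U_0,\varphi_0)\in H^{m+15/2}(\Omega)\times H^{m+15/2}(\p\Omega)$ satisfy \eqref{hyp} in $\overline\Omega$ and $F_j\cdot n=0$ on $\p\Omega$, and be compatible up to order $m+2$. Assume that
\begin{equation}\label{mix}
\mbox{at each point of }\p\Omega,\qquad \p_1p_0>0\quad\mbox{or}\quad{\rm rank}\,F_0=2 .
\end{equation}
Then for some $T>0$ the reduced problem has a unique solution
\[
(U,\varphi)\in H^m([0,T]\times\Omega)\times H^m([0,T]\times\p\Omega).
\]
\end{theorem}

Theorem 4.1 of \cite{T} is the case $\p_1p_0\ge\epsilon>0$ on $\p\Omega$. Theorem 4.2 of \cite{T} is the case where $m\ge8$ and two fixed columns of $F_0$ are non-collinear on $\p\Omega$. Both also assume the divergence constraints and compatibility up to order $m+7$.

\begin{theorem}[{\cite[Theorem 4.3]{T}}]\label{t2}
Problem \eqref{fr} is ill-posed if and only if $a>0$ and $B_1,B_2,B_3$ are collinear.
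\end{theorem}

\section{Basic estimate for the linearized problem}\label{s5}

\begin{proposition}\label{pL2}
Let $T\le1$ and let the basic state satisfy \eqref{K}--\eqref{St}. If $w,\p_tw,X_jw,r\in H^1(\Omega_T)$ and $r=0$ on $\p\Omega$, then
\[
\|(w,\p_tw,X_jw,r)(t)\|^2\le C\Big\{\|w(0)\|_{H^1(\Omega)}^2+\|(\p_tw,r)(0)\|^2+\int_0^t\|\mathbb L(w,r)\|^2\Big\},
\]
where $C=C(K,\lambda,\theta)$.
\end{proposition}

\begin{proof}
Introduce
\[
q=r-w\cdot\hat Db,\qquad Y=\p_tw-(w\cdot\hat D)\hat v,\qquad Y_j=X_jw,\qquad d=\hat D\cdot w+\hat er .
\]
Let $\mathcal O$ denote any term bounded pointwise by $C|(w,\p_tw,X_jw,r,\mathbb L(w,r))|$. From \eqref{lin} and \eqref{comm},
\begin{equation}\label{good}
\p_tY-\sum_jX_jY_j+\hat Dq=\mathcal O,\quad \p_tY_j-X_jY=\mathcal O,\quad \hat e\,\p_tq+\hat D\cdot Y=\mathcal O,\quad \p_td=\mathcal O .
\end{equation}
The quantity $\mathcal I=\int_\Omega\big(|w|^2+|Y|^2+\sum_j|Y_j|^2+\hat eq^2+d^2\big)$ is equivalent to $\|(w,\p_tw,X_jw,r,\hat D\cdot w)\|^2$.

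Put $N=\hat Dy_1$ and $\psi=(w\cdot N)|_{\p\Omega}$. On $\p\Omega$ we have $r=0$ and $\hat Db=(\p_1b)N$. Moreover, $\p_tN_i=-\hat D_i\hat v\cdot N$ by \eqref{comm}. Hence
\[
q=-(\p_1b)\psi,\qquad Y\cdot N=\p_t\psi\qquad\mbox{on }\p\Omega .
\]
Multiply the equations \eqref{good} by $Y,Y_j,q,d$ and integrate. By \eqref{tan} the fields $X_j$ produce no boundary terms. The only boundary term is $-\int_{\p\Omega}q\,Y\cdot N=\int_{\p\Omega}(\p_1b)\psi\,\p_t\psi$. Therefore
\begin{equation}\label{en}
\frac{\rm d}{{\rm d}t}\Big(\mathcal I+\int_{\p\Omega}(\p_1b)\psi^2\Big)\le C\Big(\mathcal I+\int_{\p\Omega}\psi^2+\|\mathbb L(w,r)\|^2\Big).
\end{equation}

It remains to control $\psi$ where $\p_1b$ may fail to be positive. On ${\rm supp}\,\theta$ let $(c_{jl})=G'^{\top}(G'G'^{\top})^{-1}$. Then
\[
\p_l=\sum_jc_{jl}(X_j-G_{1j}\p_1),\qquad l=2,3 .
\]
So on this set $\hat D=\tilde N\p_1+\sum_jN_jX_j$ with coefficients bounded in $W^{1,\infty}$, and $\tilde N=N$ on $\p\Omega$ by \eqref{tan}. It follows that $|\p_1(\tilde N\cdot w)|\le C|(w,X_jw,\hat D\cdot w)|$ there, whence
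\begin{equation}\label{trace}
\int_{\p\Omega}\theta^2\psi^2=-\int_\Omega\p_1\big(\theta\,\tilde N\cdot w\big)^2\le C\|w\|\,\mathcal I^{1/2}.
\end{equation}
By \eqref{St}, $\lambda\psi^2\le(\p_1b)\psi^2+(\lambda+K)\theta^2\psi^2$. Thus, for a large constant $\Lambda$,
\[
\mathcal E:=\mathcal I+\int_{\p\Omega}(\p_1b)\psi^2+\Lambda\|w\|^2\ \ge\ \frac12\mathcal I+\lambda\int_{\p\Omega}\psi^2 .
\]
Now \eqref{en} gives $\mathcal E'\le C(\mathcal E+\|\mathbb L(w,r)\|^2)$, and Gronwall's lemma completes the proof.
\end{proof}

\section{Higher-order estimates}\label{s6}

In this section $G$ has five columns. The first three are smooth and satisfy \eqref{tan}, and the last two correspond to
\[
X_4=\kappa\p_2,\qquad X_5=\kappa\p_3,\qquad 0<\kappa\le1 .
\]
We write $\mathbb P_\kappa$ for the resulting operator. For $u=(\xi,h)$ put
\[
V_0=\p_t\xi,\qquad V_j=X_j\xi,\qquad W=(h,V_0,\dots,V_5),
\]
\[
\nt z(t)\nt_s^2=\sum_{|\alpha|\le s}\|\p^\alpha z(t)\|^2,\qquad E_s(t)=E_s[u](t)=\sup_{[0,t]}\nt(\xi,W)\nt_s^2,
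\]
where $\p^\alpha=\p_0^{\alpha_0}\cdots\p_3^{\alpha_3}$ includes time derivatives. Hats mark the same objects for $\hat u$. The equation $\mathbb P_\kappa(\hat u)u=(f,g)$ is the symmetric hyperbolic system
\begin{equation}\label{S}
\p_tV_0-\sum_{j=1}^5X_jV_j+\hat Dh=f,\qquad \p_tV_j-X_jV_0=0,\qquad \hat e\,\p_th+\hat D\cdot V_0=g .
\end{equation}

\begin{proposition}\label{pHs}
Let $s\ge7$ and $T\le1$. Let $u,\hat u$ be smooth, with $\mathbb P_\kappa(\hat u)u=(f,g)$ in $\Omega_T$ and $h=0$ on $\p\Omega$. Assume \eqref{ND}, and let $K$ be a bound for
\[
E_{s-1}(T),\quad\hat E_{s-1}(T),\quad E_{s+1}(0),\quad\hat E_s(0),\quad\sup_{[0,T]}\nt(f,g)\nt_s,\quad\|G\|_{W^{s+1,\infty}} .
\]
Then
\[
E_s(t)\le C\mathcal M(t),\qquad \mathcal M(t):=1+\int_0^t(E_s+\hat E_s),
\]
where

{\rm (a)} $C=C(s,K,\lambda,\kappa)$ in general;

{\rm (b)} $C=C(s,K,\lambda,\theta)$ is independent of $\kappa$ if $\hat u=u$ and \eqref{St} holds with $b=h$.
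\end{proposition}

\begin{proof}
We denote by $R$ any finite sum of products of the following kind. A product consists of a bounded coefficient and one or more derivatives of $\xi,W,\hat\xi,\hat W,f,g$. All these derivatives have order at most $s$, and all but one have order at most $s/2+1$. The coefficient is a $C^\infty$ function of $\nabla\hat\xi$, $\hat h$ and derivatives of $G$ of order at most $s+1$.

Since $\lfloor s/2\rfloor+3\le s-1$ and $H^2(\Omega)\subset L^\infty$, all factors but one are bounded by $C(K)$. Hence
\begin{equation}\label{R}
\|R\|^2\le C(1+E_s+\hat E_s).
\end{equation}
Also, $\p_t\xi=V_0$ and $\p_t\hat\xi=\hat V_0$ imply
\begin{equation}\label{xi}
\nt(\xi,\hat\xi)(t)\nt_s^2\le C\mathcal M(t).
\end{equation}
As $\nt W\nt_{s-1}^2\le K$, only the derivatives of $W$ of order $s$ remain to be estimated.

\emph{Step 1: tangential derivatives.} Let $|\alpha|=s$ and $\alpha_1=0$. Put $w=\p^\alpha\xi$, $\hat w=\p^\alpha\hat\xi$ and $r=\p^\alpha h$, so that $r=0$ on $\p\Omega$. By Leibniz's rule and \eqref{comm},
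\[
\p^\alpha\hat D_iz=\hat D_i\p^\alpha z-\hat D_i\hat w\cdot\hat Dz+R\qquad\mbox{for }z=h,V_0 .
\]
For $|\gamma|\le s$ we have $[\p^\gamma,X_j]\xi=R$ and $X_j\p^\gamma\xi=\p^\gamma V_j+R$. Therefore
\[
\p^\alpha X_j^2\xi-X_j^2w=[\p^\alpha,X_j]V_j+X_j[\p^\alpha,X_j]\xi=R .
\]
Applying $\p^\alpha$ to the equations, we obtain
\begin{equation}\label{weq}
\begin{aligned}
&\p_t^2w_i-\sum_jX_j^2w_i+\hat D_ir-\hat D_i\hat w\cdot\hat Dh=R,\\
&\hat e\,\p_tr+\hat D\cdot\p_tw-\sum_i\hat D_i\hat w\cdot\hat DV_{0,i}=R .
\end{aligned}
\end{equation}

In case (b) this is exactly $\mathbb L(w,r)=R$ for the stable basic state $(u,h)$.

In case (a) take the basic state $(\hat u,0)$. It is stable, with $\theta=1$ on $\p\Omega$ and a constant depending on $\kappa$, because $G'G'^\top\ge\kappa^2I$. By \eqref{weq}, $|\mathbb L(w,r)|\le|R|+C|\nabla w|+C|\nabla\hat w|$. Now $w$ is a derivative of order $s-1$ of one of the functions $V_0$, $V_4/\kappa$, $V_5/\kappa$, and likewise for $\hat w$. So
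\[
\|\nabla w\|^2+\|\nabla\hat w\|^2\le C\kappa^{-2}(E_s+\hat E_s).
\]
This and the stability of $(\hat u,0)$ are the only places where $\kappa>0$ is used.

In both cases Proposition \ref{pL2}, \eqref{R} and \eqref{xi} give
\begin{equation}\label{tang}
\|\p^\alpha W(t)\|^2\le C\mathcal M(t)\qquad\mbox{for }|\alpha|=s,\ \alpha_1=0 .
\end{equation}

\emph{Step 2: curls and divergences.} Put
\[
\omega_i=\hat D\times V_i\quad(0\le i\le5),\qquad \delta_j=\hat D\cdot V_j+\hat eX_jh\quad(1\le j\le5).
\]
We have $\hat D\times\hat Dh=0$. By \eqref{comm}, the commutators of $\hat D$ with $\p_t$ and $X_j$ involve only first derivatives of $\hat V_0$ and of $X_j\hat\eta=G_j+\hat V_j$. So \eqref{S} gives, for $|\beta|\le s-1$,
\[
\p_t\p^\beta\omega_0-\sum_jX_j\p^\beta\omega_j=R,\qquad \p_t\p^\beta\omega_j-X_j\p^\beta\omega_0=R,\qquad \p_t\p^\beta\delta_j=R .
\]
For the last equation we used that $\p_t\delta_j$ equals $X_j(\hat D\cdot V_0+\hat e\,\p_th)=X_jg$ up to products of first derivatives. This system is symmetric, and by \eqref{tan} its energy identity has no boundary term. Thus
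\begin{equation}\label{curl}
\nt(\omega,\delta)(t)\nt_{s-1}^2\le C\mathcal M(t).
\end{equation}

\emph{Step 3: normal derivatives.} Let $Q=(\p_0W,\p_2W,\p_3W,\omega,\delta,f,g)$. Write $\equiv$ for equality modulo linear combinations of the components of $Q$, with coefficients that are $C^\infty$ functions of $(\nabla\hat\xi,\hat h,G)$. The vector $N=\hat Dy_1$ is a row of $(\nabla\hat\eta)^{-1}$, so $|N|$ is bounded below. The definitions of $\omega,\delta$ and the system \eqref{S} give
\[
N\times\p_1V_i\equiv0,\qquad N\cdot\p_1V_0\equiv0,\qquad N\cdot\p_1V_j\equiv-\hat eG_{1j}\p_1h,\qquad N\p_1h\equiv\sum_jG_{1j}\p_1V_j .
\]
Taking the scalar product of the last relation with $N$, we find
\[
\Big(|N|^2+\hat e\sum_jG_{1j}^2\Big)\p_1h\equiv0 .
\]
Hence $\p_1h\equiv0$, and then $\p_1V_i\equiv0$ for all $i$. That is, $\p_1W=A(\nabla\hat\xi,\hat h,G)\,Q$ for a $C^\infty$ matrix $A$.

Apply $\p^\beta$ with $|\beta|=s-1$. The commutator $[\p^\beta,A]Q$ has the form $R$, and only $\hat\xi$ occurs in it with $s$ derivatives. So by \eqref{xi} and \eqref{curl},
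\[
\|\p^\beta\p_1W\|^2\le C\sum_{l=0,2,3}\|\p^\beta\p_lW\|^2+C\mathcal M .
\]
Each term in the sum has one normal derivative fewer than the left-hand side. Induction on $\beta_1$, starting from \eqref{tang}, completes the proof.
\end{proof}

\section{Compatibility conditions and approximate solution}\label{s7}

From now on the hypotheses of Theorem \ref{t1} are in force, and $G\in H^{m+13/2}(\Omega)$ is the matrix of Section \ref{s2}. The next lemma replaces all the data by smooth ones. It absorbs the resulting defect of compatibility into a source term. The parameter $\kappa$ runs over a sequence tending to zero.

\begin{lemma}\label{lapp}
There are $T_0\in(0,1]$, a pair $u_a\in H^{m+4}(\Omega_{T_0})$ satisfying \eqref{ID}, and smooth $u_a^\kappa$, $G^\kappa(y)$, $\mathcal F^\kappa$ with the following properties.

{\rm (i)} $h_a^\kappa=0$ and $G^\kappa_{1j}=0$ on $\p\Omega$.

{\rm (ii)} As $\kappa\to0$, we have $u_a^\kappa\to u_a$ and $G^\kappa\to G$ in $H^{m+4}$, and $\mathcal F^\kappa\to\mathcal F$ in $H^{m+2}(\Omega_{T_0})$.

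{\rm (iii)} $\mathbb P_\kappa(u_a^\kappa)u_a^\kappa=\mathcal F^\kappa$ near $t=0$, where the first three fields in $\mathbb P_\kappa$ are the columns of $G^\kappa$.
\end{lemma}

\begin{proof}
Differentiate the interior equations \eqref{L} formally, at most $m+1$ times in $t$. Together with \eqref{ID} this determines the initial time derivatives
\[
\xi^{(j)}\in H^{m+15/2-j}(\Omega)\quad(j\le m+3),\qquad h^{(j)}\in H^{m+13/2-j}(\Omega)\quad(j\le m+2).
\]
The regularity follows by induction, since all these spaces are algebras. By the trace lifting theorem there is $u'=(\xi',h')\in H^{m+7}(\mathbb R\times\Omega)$ with these time derivatives at $t=0$. The residual $\mathbb P(u')u'-\mathcal F$ is defined for small $t$, and its derivatives of order at most $m+1$ vanish at $t=0$.

We claim that $h^{(j)}=0$ on $\p\Omega$ for $j\le m+2$. Lemma \ref{leq}(b) turns $u'$ into a pair $(U',\varphi')$ of class $H^{m+5}\subset C^{m+2}$. This pair satisfies $\p_t\varphi=v\cdot n$ exactly and the interior equations up to $o(t^{m+1})$. So its time derivatives at $t=0$ are $U^{(j)},\varphi^{(j)}$ for $j\le m+2$. By compatibility, its pressure is $o(t^{m+2})$ on $\p\Omega$. The change of variables preserves $t$ and $\p\Omega$, so the same holds for $h'$. This proves the claim.

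Consequently $u_a=(\xi',\,h'-\chi(y_1)h'|_{y_1=0})\in H^{m+6}$ has the same derivatives $\xi^{(j)},h^{(j)}$ at $t=0$, and $h_a=0$ on $\p\Omega$. For small $T_0$, the residual $\mathcal R=\mathbb P(u_a)u_a-\mathcal F$, extended by zero to $t<0$, is of class $H^{m+2}$. It is therefore the limit in $H^{m+2}(\Omega_{T_0})$ of smooth functions $\mathcal R^\kappa$ vanishing near $t=0$.

Approximate $u_a$ and $G$ in $H^{m+5}$ by smooth functions. From the approximations of $h_a$ and $G_{1j}$ subtract $\chi(y_1)$ times their boundary values. This gives $u_a^\kappa$ and $G^\kappa$. Finally, put $\mathcal F^\kappa=\mathbb P_\kappa(u_a^\kappa)u_a^\kappa-\mathcal R^\kappa$.
\end{proof}

The compact set $\{y\in\p\Omega:\p_1p_0\le0\}$ lies, by \eqref{mix}, in the open subset of $\overline\Omega$ where ${\rm rank}\,G'=2$. Choose a smooth $\theta$, $0\le\theta\le1$, equal to $1$ near the first set and supported in the second. By continuity we can fix $\lambda$, $I_0$, a number $\delta_0>0$ and a smaller $T_0$ so that the following holds for all small $\kappa$:
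\begin{equation}\label{open}
\begin{gathered}
\mbox{if }t\le T_0\mbox{ and }\|u-u_a^\kappa\|_{W^{1,\infty}(\Omega_t)}\le\delta_0,\\
\mbox{then $u$ satisfies \eqref{ND}, and $b=h$ and $G^\kappa$ satisfy \eqref{St}, on }[0,t].
\end{gathered}
\end{equation}

\section{The delayed scheme and proof of Theorem \ref{t1}}\label{s8}

\subsection{The scheme}

We use the following classical result of Rauch \cite{R}, Gu\`es \cite{Gu} and Secchi \cite{S}.

\begin{theorem}\label{tlin}
Let $A_0>0$ and $A_1,A_2,A_3$ be symmetric matrices, $C^\infty$ on $\overline{\Omega_T}$ and constant for large $y_1$. Suppose that $A_1$ has constant rank on $[0,T]\times\p\Omega$. Let $\mathcal N$ be a fixed subspace which, at each boundary point, is maximal among the subspaces where the form $-A_1$ is nonnegative. Then for every smooth $\mathfrak f$ vanishing near $t=0$ the problem
\[
\sum_{l=0}^3A_l\p_lW=\mathfrak f,\qquad W|_{\p\Omega}\in\mathcal N,\qquad W|_{t=0}=0
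\]
has a unique smooth solution, and this solution vanishes near $t=0$.
\end{theorem}

The references give regularity of every order in anisotropic Sobolev spaces, hence $C^\infty$ regularity. Finite speed of propagation localizes the problem to the domains considered there and makes the support bounded.

The theorem applies to \eqref{S} whenever $\hat u$ is smooth and satisfies \eqref{ND}. Indeed, by \eqref{tan} the form $A_1$ equals $2h\,N\cdot V_0$ on $\p\Omega$. It has rank two and is indefinite, and it vanishes on the hyperplane $\mathcal N=\{h=0\}$. For zero initial data, $\xi=\int_0^tV_0$ satisfies $V_j=X_j\xi$, so the theorem solves the second-order equation as well.

For $\varepsilon>0$ we look for $u=u_a^\kappa+z$, with $z=0$ for $t\le0$, such that
\begin{equation}\label{delay}
\mathbb P_\kappa(\hat u)u=\mathcal F^\kappa,\qquad h|_{\p\Omega}=0,\qquad \hat u(t)=u_a^\kappa(t)+z(t-\varepsilon).
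\end{equation}
Suppose a smooth solution, with $z=0$ near $t=0$, is known on $[0,t_*]$. (At the first step $t_*=0$ and nothing is needed.) Then $\hat u$ is known and smooth up to time $t_*+\varepsilon$. There \eqref{delay} is the linear equation
\[
\mathbb P_\kappa(\hat u)z=\mathcal F^\kappa-\mathbb P_\kappa(\hat u)u_a^\kappa,
\]
whose right-hand side vanishes near $t=0$ by Lemma \ref{lapp}(iii). By Theorem \ref{tlin} the solution extends to $[0,\min(t_*+\varepsilon,T_0)]$, or to any shorter interval, provided that $\hat u$ satisfies \eqref{ND} on that interval.

\subsection{Uniform bounds and existence}

Put $k=m+1\ge7$. By Lemma \ref{lapp}(ii) there is $C_0$, independent of $\kappa$, which bounds
\[
E_{k+1}[u_a^\kappa](T_0),\qquad \sup_{[0,T_0]}\nt\mathcal F^\kappa\nt_k,\qquad \|G^\kappa\|_{W^{k+1,\infty}} .
\]

\begin{lemma}\label{lunif}
There are $M,T>0$ with the following property. For every small $\kappa$ there is $\varepsilon>0$ such that \eqref{delay} has a smooth solution on $[0,T]$. This solution satisfies the hypothesis of \eqref{open} and
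\begin{equation}\label{unif}
E_k(T)\le M,\qquad \sup_{[0,T]}\nt\mathbb P_\kappa(u)u-\mathcal F^\kappa\nt_k\le\kappa .
\end{equation}
\end{lemma}

\begin{proof}
We choose $M$ at the end, then $T$ in terms of $M$, and $\varepsilon$ in terms of $M$ and $\kappa$. Suppose that the solution exists on $[0,t_*]$, where $t_*\le T$, and that $E_k(t_*)\le M$.

\emph{Low norms.} All derivatives of $z$ vanish at $t=0$, so integration in time gives
\[
E_{k-1}[z](t_*)\le T^2E_k[z](t_*)\le2T^2(M+C_0).
\]
Fix $T=T(M)\le T_0$ so small that this is at most $1$ and implies $\|z\|_{W^{1,\infty}}\le\delta_0$. Then $E_{k-1}(t_*)\le2C_0+2$. By \eqref{open}, $u$ satisfies \eqref{ND} and \eqref{St} on $[0,t_*]$, and $\hat u$ satisfies \eqref{ND} up to time $\min(t_*+\varepsilon,T)$. In particular, the solution extends to that time.

\emph{High norms, with constants depending on $\kappa$.} Let $C_\kappa$ denote constants that depend on $\kappa$ and $M$ but not on $\varepsilon$ or $t_*$. The fields $X_j$ do not depend on time, so they commute with the delay. Hence $\hat E_s(t)\le C_\kappa(1+E_s(t))$ for $s\le k+2$. Apply Proposition \ref{pHs}(a) and Gronwall's lemma, first with $s=k+1$ and then with $s=k+2$. This gives $E_{k+2}(t_*)\le C_\kappa$.

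Since $(u-\hat u)(t)=z(t)-z(t-\varepsilon)$, we get $\nt u-\hat u\nt_{k+1}\le C_\kappa\varepsilon$ on $[0,t_*]$. Therefore
\[
\nt\mathbb P_\kappa(u)u-\mathcal F^\kappa\nt_k=\nt(\mathbb P_\kappa(u)-\mathbb P_\kappa(\hat u))u\nt_k\le C_\kappa\varepsilon .
\]
Fix $\varepsilon$ so that the last bound is at most $\kappa$.

\emph{Closing the estimate.} Now $u$ solves the equation without delay, $\mathbb P_\kappa(u)u=(f,g)$, with $\nt(f,g)\nt_k\le C_0+1$. So Proposition \ref{pHs}(b) applies with $s=k$ and with $K$ depending only on $C_0$. By Gronwall's lemma $E_k(t_*)\le C_1$, where $C_1$ is independent of $M$, $\kappa$, $\varepsilon$ and $t_*$.

Choose $M=C_0+C_1+1$. Then $E_k(0)<M$, and the assumption $E_k(t_*)\le M$ implies both $E_k(t_*)<M$ and the extension by one more step. As $E_k$ is continuous, the solution reaches time $T$ after finitely many steps and satisfies \eqref{unif}.
\end{proof}

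Let $\kappa\to0$. By \eqref{unif}, along a subsequence $(\xi,W)$ converges weakly in $H^k(\Omega_T)$, and in $C^2$ on compact subsets of $\overline{\Omega_T}$. The artificial term $\kappa^2(\p_2^2+\p_3^2)\xi$ tends to zero. By Lemma \ref{lapp}(ii) and \eqref{unif}, the limit $u$ solves \eqref{L}, \eqref{ID}, and
\[
\xi,\ \p_t\xi,\ X_j\xi,\ h\in H^{m+1}(\Omega_T).
\]
It also satisfies \eqref{ND} and \eqref{St} with $b=h$. Lemma \ref{leq}(b) with $\ell=m$ now gives the solution asserted in Theorem \ref{t1}.

\subsection{Uniqueness}

Let $u$ be the solution just constructed. Let $\tilde u$ come, through Lemma \ref{leq}(a), from another $H^m$ solution with the same data. Put $w=\tilde\xi-\xi$, $r=\tilde h-h$ and $\zeta=(w,\p_tw,r)$. The chain rule gives $\tilde D_i=D_i-D_iw\cdot\tilde D$. Hence
\[
\tilde D_i\tilde h-D_ih=D_ir-D_iw\cdot\tilde D\tilde h=D_ir-D_iw\cdot Dh+O(|\nabla\zeta|^2).
\]
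The same formula holds with $\p_t\xi,\p_tw$ in place of $h,r$. Also $e(\tilde h)\p_t\tilde h-e(h)\p_th=e(h)\p_tr+O(|r|)$. Subtracting the equations for $u$ and $\tilde u$, we obtain for the basic state $(u,h)$
\[
|\mathbb L(w,r)|\le C(|r|+|\nabla\zeta|^2).
\]
The Gagliardo-Nirenberg inequality, applied on unit cubes and summed, reads
\[
\|\nabla\zeta\|_{L^4(\Omega)}^2\le C\|\zeta\|_{W^{2,\infty}(\Omega)}\|\zeta\| .
\]
Thus $\|\mathbb L(w,r)\|\le C\|\zeta\|$. Proposition \ref{pL2} gives $\|\zeta(t)\|^2\le C\int_0^t\|\zeta\|^2$, so $\zeta=0$. Theorem \ref{t1} is proved. \qed

\begin{remark}
Requiring \eqref{hyp} and $\p_1\Theta_1>0$ of the second solution is no restriction. These conditions hold a little beyond any time up to which it agrees with the first solution, and the argument can be run on that interval.
\end{remark}

\section{Ill-posedness for frozen coefficients}\label{s9}

\begin{proof}[Proof of Theorem \ref{t2}]
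Consider a nonzero exponential solution of \eqref{fr} with $\Re\tau,\Re\mu>0$. Put $\beta=(\sum_j(B_j\cdot\omega)^2)^{1/2}$ and $\sigma=\tau^2+\beta^2$. Then $\Re(\sigma/\tau)>0$, and eliminating $F_j$ gives $\rho\sigma v=-\tau\nabla p$. If $p=0$, then $v=F_j=0$ and $\tau=a_0$. Otherwise $a\ne0$, and the remaining equations are equivalent to
\begin{equation}\label{disp}
\mu^2=|\omega|^2+\sigma/c^2,\qquad \rho(\tau-a_0)=a\tau\mu/\sigma .
\end{equation}

Suppose $a<0$. Since $2\mu\,\Re\mu=\mu^2+|\mu|^2$, we have
\[
2\,\Re\mu\;\Re(\tau\mu/\sigma)=(|\omega|^2+|\mu|^2)\,\Re(\tau/\sigma)+\Re\tau/c^2>0 .
\]
So \eqref{disp} gives $\Re\tau<a_0$.

Suppose the $B_j$ are not collinear, so that $|\omega|\le C\beta$. For $\Re\tau\ge2|a_0|+1$, \eqref{disp} gives $|\sigma|\le C|\mu|\le C(|\omega|+|\sigma|^{1/2})$, and hence $|\sigma|\le C(1+\beta)$. On the other hand,
\[
|\sigma|=|\tau+i\beta|\,|\tau-i\beta|\ge\Re\tau\,\max(1,\beta).
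\]
So $\Re\tau$ is again bounded.

Finally, let $a>0$ and let the $B_j$ be collinear. For $\omega$ orthogonal to all $B_j$, \eqref{disp} becomes
\[
\rho\tau(\tau-a_0)=a\sqrt{|\omega|^2+\tau^2/c^2}.
\]
At any fixed $\tau=L>0$ the right-hand side is the larger one when $|\omega|$ is large. As $\tau\to+\infty$ the left-hand side is the larger one. So there is a real root $\tau>L$, and $L$ is arbitrary.
\end{proof}

\section{Open problems}\label{s10}

Like the theorems of \cite{T}, Theorem \ref{t1} asks for more regularity of the data than it returns for the solution. The delayed scheme itself loses nothing: the losses occur in the preparation of the data and in the changes of coordinates. It would be interesting to obtain, under \eqref{mix}, a result without loss, as in \cite{Z} under the sign condition. Also, Theorem \ref{t2} concerns frozen coefficients only. We do not address whether the nonlinear problem is ill-posed when $\p_1p_0<0$ and ${\rm rank}\,F_0\le1$ on part of the boundary.

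\end{document}
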